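\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\La}{{\cal L}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\begin{document}

\begin{center}
{\LARGE Off-shell renormalization of Higgs theories\\[0.3cm]
in real and complex unitary gauges}\\[0.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The off-shell Green functions of the unitary gauge have extra ultraviolet
divergences, which for the massive QED and a few Higgs models can be
confined to coincident points. We show that in an infinite class of
abelian and non-abelian Higgs theories they can be avoided altogether.
Allowing complex linear gauge conditions, we find all the completely
broken theories that have a unitary gauge renormalizable by power
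counting. In each of them there are gauge invariant fields, interpolating
all the particles, whose Green functions are finite in momentum space to
all orders after a linear renormalization, with no contact counterterm.
As a consequence the elementary vector field of the abelian Higgs model,
in the ordinary unitary gauge, is multiplicatively renormalizable at
distinct points, and the logarithm of the Higgs field needs only a shift.
For an arbitrary compact group broken to the identity we prove
renormalizability in coordinate space with polynomial interpolating
fields.
\end{abstract}

In the unitary gauge each line of a Feynman diagram is a physical
particle. The price is a vector propagator that does not fall off, and
off-shell Green functions whose ultraviolet (UV) divergences survive the
renormalization of parameters and wave functions. For the massive QED,
Sonoda showed that these extra divergences sit at coincident points, and
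he expected renormalizability in coordinate space to extend to the Higgs
theories \cite{S1}. He then treated the abelian Higgs model by trading the
elementary fields, which he judged unrenormalizable, for the squared
modulus of the scalar field and the current \cite{S2}. Gauge invariant
polynomials of this kind \cite{FMS} have since been renormalized to all
orders in several models \cite{Comp}, and have been used as integration
variables \cite{BDO}. Their Fourier transforms still need extra
subtractions. The main purpose of this paper is to remove the extra
divergences in momentum space as well. We first find all the completely
broken theories with a unitary gauge, real or complex, that is
renormalizable by power counting (result I below). We prove that their
off-shell Green functions are finite after a linear renormalization of the
fields (II). From this we deduce a coordinate space theorem for the
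elementary fields of the ordinary unitary gauge (III). Finally we prove a
weaker coordinate space theorem for an arbitrary gauge group (IV).

The use of a complex gauge condition is due to Gervais and Neveu, who
obtained ghost-free Feynman rules for a massive $U(N)$ theory \cite{GN}.
Siegel derives their lagrangian from a complex linear condition on the
scalars, and remarks that such gauges generalize to other Higgs models
\cite{Siegel}. Our lagrangian (\ref{GN}) is of their form. To our
knowledge the classification, the all-order theorem, and its consequence
for the real fields are new.

We take a compact connected group $G$ with Lie algebra $\g$ of dimension
$n$, real scalar fields $\phi$ in an orthogonal representation $V$, and
Dirac fields in any unitary representation of $\g$. With the couplings
absorbed in the gauge field, so that $D_\mu=\p_\mu+A_\mu^aT_a$, the
euclidean lagrangian is
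\begin{equation}
\La=\frac14\kappa_{ab}F^a_{\mu\nu}F^b_{\mu\nu}
+\frac12D_\mu\phi\cdot D_\mu\phi+U(\phi)
+\bar\psi\left(\gamma_\mu D_\mu+M(\phi)\right)\psi . \label{L}
\end{equation}
Here $U$ is a real invariant polynomial of degree at most four, and $M$ is
a hermitian covariant matrix of degree at most one, containing no
$\gamma_5$. We expand about a minimum $v$ of $U$ in powers of
$\varphi\equiv\phi-v$. We assume that no generator annihilates $v$, and
that all the particles are massive at tree level.

We use dimensional regularization with $D=4-\ep$ and minimal subtraction.
By the covariant gauge we mean the 't~Hooft--Feynman gauge, with the gauge
fixing function
${\cal F}^a=\p\cdot A^a+(\kappa^{-1})^{ab}\,T_bv\cdot\varphi$.
We rely on the following standard facts.
\begin{itemize}
\item Once its subdivergences are subtracted, a one-particle irreducible
(1PI) graph, with or without operator insertions, has a divergence that is
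a polynomial in the momenta of degree at most its superficial degree. The
regularized theory obeys the Slavnov--Taylor identities \cite{BM}.
\item The counterterms of the covariant gauge amount to replacing
$\kappa,U,M$ by bare ones, and the fields by bare fields which are affine
functions of the renormalized fields. The bare scalar field is
$Z^{1/2}\phi+\delta v$, where $Z$ is real, symmetric, and commutes with
$G$ \cite{Ren}.
\end{itemize}

We first relate the unitary gauges to the covariant gauge. Extend the dot
product bilinearly to $V_\C=V\otimes\C$, and let $S$ be any complex
subspace complementary to $\g_\C v$. By the implicit function theorem
there is a unique power series $\theta(\varphi)\in\g_\C$, with
$\theta(0)=0$, such that $g=\e^{\theta}$ satisfies $g^{-1}\phi\in v+S$.
The fields
\begin{equation}
\phi'=g^{-1}\phi,\quad A'_\mu=g^{-1}A_\mu g+g^{-1}\p_\mu g,\quad
\psi'=g^{-1}\psi,\quad\bar\psi'=\bar\psi g \label{prime}
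\end{equation}
are local and gauge invariant. Written in terms of them, (\ref{L}) keeps
its form, with $\phi'$ restricted to $v+S$. We call this lagrangian
$\La_S$ the unitary gauge $S$. The ordinary unitary gauge is
$S_U=(\g_\C v)^\perp$, and we denote its vector and scalar fields by
$W_\mu$ and $h$.

In the covariant gauge let us take $\theta$ and the primed fields as
integration variables. The jacobian is a product over points, which equals
$1$ in dimensional regularization. Neither $\La$ nor any gauge invariant
field depends on $\theta$. The ghosts give
$\det(\delta{\cal F}/\delta\theta)$ up to another such product, so the
integral over $\theta$ becomes a gaussian integral over ${\cal F}$, and is
a constant. These steps are identities among Feynman diagrams \cite{tHV}.
They involve no choice of contour, and hold for complex $S$ as they do for
real $S$. Thus, for gauge invariant local power series $O_i$,
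\begin{equation}
\vev{O_1\cdots O_k}_{\rm cov}=\vev{O_1\cdots O_k}_S
=\vev{O_1\cdots O_k}_{S_U} \label{equiv}
\end{equation}
at $\ep\ne0$, coincident points included. All three sides use the same
bare parameters, and the $O_i$ are made of bare fields. Hence a choice of
$S$ is just a choice of interpolating fields in the ordinary unitary
gauge, and it introduces no unphysical pole or threshold.

We next ask when $\La_S$ is renormalizable by power counting. By this we
mean the following. Give the weight $1$ to $A'$ and $\p$, and $3/2$ to the
fermions. There must be a basis $e_i$ of $S$ and weights $d_i\ge1$ for the
components of $\phi'-v=\varphi^ie_i$, such that every interaction has
weight at most $4$, and the propagator of two fields of weights $d,d'$ is
$O(k^{d+d'-4})$ at large momentum.

Suppose this is so. To first order $\theta^a=\ell^a\cdot\varphi$, where
$\ell^a\cdot T_bv=\delta^a_b$. The $\ell^a$ span an $n$-dimensional space
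$L$, and $S=L^\perp$. To the same order
\begin{equation}
A'^a_\mu=A^a_\mu+\p_\mu(\ell^a\cdot\varphi),\qquad
\phi'-v=\varphi-(\ell^a\cdot\varphi)\,T_av .
\end{equation}
In the covariant gauge the propagators obey $\vev{A\varphi}=0$,
$\vev{AA}=O(k^{-2})$, and $\vev{\varphi\varphi}={\bf 1}/k^2+O(k^{-4})$.
Therefore (\ref{equiv}) gives
\begin{align}
\vev{A'^a_\mu(k)\,A'^b_\nu}&=\ell^a\cdot\ell^b\,\frac{k_\mu k_\nu}{k^2}
+O(k^{-2}), \label{AA}\\
\vev{A'^a_\mu(k)\,\phi'}&=\frac{ik_\mu}{k^2}
\left(\ell^a-(\ell^a\cdot\ell^b)\,T_bv\right)+O(k^{-3}). \label{Aphi}
\end{align}
The first equation requires $\ell^a\cdot\ell^b=0$, so that $L\subset S$.
The second then requires that each $\ell^a$ be a combination of those
$e_i$ with $d_i\ge2$. Now the scalar kinetic term contains the vertex
\begin{equation}
(e_i\cdot T_ae_j)\,A'^a_\mu\,\p_\mu\varphi^i\,\varphi^j , \label{vertex}
\end{equation}
whose weight is $2+d_i+d_j$. Its coefficient is antisymmetric in $i,j$, so
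no cancellation between different terms is possible, and it must vanish
whenever $d_i\ge2$. This means $T_aL\subset S^\perp=L$. Hence $L$ is an
invariant subspace of $V_\C$ on which the dot product vanishes.

Since $\ell\cdot\bar\ell>0$ for $\ell\neq0$, the space $L$ meets its
conjugate only at zero. So $L\oplus\bar L$ is the complexification of a
real invariant subspace $V_0$, which thereby acquires an invariant complex
structure. Let $V_1=V_0^\perp$, and denote the components of $\phi$ along
$\bar L$, $L$, $V_1$ by $z$, $\bar z$, $\eta$. Denote those of $v$ by
$z_v$, $\bar z_v$, $\eta_v$. Then $S=L\oplus(V_1)_\C$, the gauge condition
is $z'=z_v$, and the complementarity of $S$ to $\g_\C v$ says:
\begin{itemize}
\item[(a)] The map $X\mapsto Xz_v$ is a bijection from $\g_\C$ to the
complex vector space $V_0$.
\end{itemize}
Next, a Taylor coefficient of $U$ or $M$ at $v$ with $p$ legs in $L$ and
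$p'$ legs in $V_1$ yields, when expanded in the $e_i$, a term whose
scalars have total weight at least $2p+p'$. This bounds $2p+p'$ by $4$ for
$U$, and by $1$ for $M$. The bounds hold in the first place at $z=z_v$.
But by (a) every nearby $z$ is $gz_v$ for some complex $g$, and
$U(gz_v,\bar z,\eta)=U(z_v,g^{-1}\bar z,g^{-1}\eta)$, with $z$ and
$\bar z$ independent. The same applies to $M$. So the bounds hold for all
$z$:
\begin{itemize}
\item[(b)] If $z,\eta,\bar z$ are given the weights $0,1,2$, then $U$ has
weight at most $4$, and $M$ has weight at most $1$.
\end{itemize}
Conversely, assume (a) and (b), and impose $z'=z_v$. Every term of $\La$
has weight at most $4$, and so has every term of $\La_S$. By (\ref{AA})
and (\ref{Aphi}) the propagators $\vev{A'A'}$, $\vev{A'\bar z'}$,
$\vev{A'\eta'}$ are $O(k^{-2})$, $O(k^{-1})$, $O(k^{-3})$, and those of
two scalars are $O(k^{-2})$. We have proved:

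\medskip\noindent
{\bf (I)} {\it The theory (\ref{L}) has a unitary gauge renormalizable by
power counting if and only if $V$ is the orthogonal sum of a unitary
representation $V_0$ and a real representation $V_1$ for which (a) and (b)
hold. The gauge is then $z'=z_v$.}\footnote{Condition (a) remains necessary
for non-linear conditions on $\phi$. Curving the slice leaves the
propagators unchanged, and adds to (\ref{vertex}) only a term proportional
to $A'_\mu\p_\mu(\varphi^i\varphi^j)$. This is symmetric in $i,j$, and
cannot cancel (\ref{vertex}).}
\medskip

Condition (a) says that the complexified group has an open orbit in a
representation of its own dimension. Such representations are well studied
among the prehomogeneous vector spaces \cite{PV}. They include $U(N)$ with
$N$ fundamental scalars and $\det z_v\ne0$, of which $N=1$ is the abelian
Higgs model, and $U(2)$ with one scalar of isospin $3/2$. They also
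include the products of unitary groups with bifundamental scalars given by
the real Schur roots of acyclic quivers \cite{Quiver}, and families with
orthogonal and symplectic factors \cite{BGM}. In the first two examples
(b) holds for every gauge invariant potential, since $G$ contains the
phase rotation of $z$. No flavor symmetry is needed.

Every such representation does occur in a massive theory. The determinant
$f(z)$ of the map $X\mapsto Xz$ is a non-zero polynomial with
$f(gz)=\det(g)f(z)$. Let $z_v$ maximize $|f(z)|^2\e^{-z^\dagger z}$, in
suitable units. Then $f(z_v)\ne0$, which is (a). Varying along
$\e^{tH_a}z_v$, where the $H_a=iT_a$ are orthonormal hermitian generators,
we find $z_v^\dagger H_az_v={\rm tr}\,H_a$. So $z_v$ minimizes
\begin{equation}
U=\lambda\sum_a\left(z^\dagger H_az-{\rm tr}\,H_a\right)^2 ,
\end{equation}
which obeys (b). The derivative of $z^\dagger H_az$ along $H_bz_v$ is the
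positive matrix $2\,{\rm Re}\,z_v^\dagger H_aH_bz_v$, and hence all $n$
physical scalars are massive.

Power counting alone does not make the gauge renormalizable. No gauge
symmetry is left in $\La_S$, and it lacks many of the terms of weight $4$.
To control the counterterms we return to the covariant gauge by
(\ref{equiv}), and treat the primed fields as composite operators. The
essential point is that $g$, being fixed by $z=gz_v$, depends on $z$ but
not on $\bar z$.

We assign weights $w$ as follows, where $c,\bar c$ are the
ghosts:\footnote{For the scalars $w$ is the dimension minus a $U(1)$
charge. The same combination protects the operator $\phi^m$ from mixing in
the complex scalar theory; see, e.g., \cite{Charge}. We do not need the
charge to be conserved.}
\begin{equation}
\begin{array}{c|cccc}
w&0&1&3/2&2\\ \hline
&z,\ c&A,\ \eta,\ \p&\psi,\ \bar\psi&\bar z,\ \bar c
\end{array}
\end{equation}
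The BRST transformation $s$ of $\Phi=A,z,\bar z,\eta,\psi,\bar\psi,c$
preserves the weight. We couple $s\Phi$ to a source $K_\Phi$ of weight
$4-w(\Phi)\ge2$. By (b) every vertex then has weight at most $4$. Every
propagator is $O(k^{w+w'-4})$. This is obvious except for $\vev{zz}$ and
$\vev{z\eta}$, and these are $O(k^{-4})$ because the term ${\bf 1}/k^2$
connects $z$ only to $\bar z$. A graph with $I$ lines and $N$ vertices has
$I-N+1$ loops. Adding up the powers of momentum, we find that a 1PI graph
with insertions of weights at most $w_1,\dots,w_k$ has superficial degree
\begin{equation}
\omega\le4-\sum_{\rm legs}w-\sum_{i=1}^k(4-w_i), \label{omega}
\end{equation}
where the external legs include the sources $K$.

For $k=0$, (\ref{omega}) shows by induction on the number of loops that
all the counterterms have weight at most $4$. They can therefore be
counted among the vertices. In particular there is no counterterm
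$\p\bar z\,\p\bar z$ or $\p\bar z\,\p\eta$, nor, by reality, their
conjugates. So the bare $z$ is an affine function of the renormalized $z$
alone, and likewise for $\eta$. Consider now the column of operators
\begin{equation}
{\cal O}=\left(1,\ A'_\mu,\ \eta',\ \psi',\ \bar\psi'\right),
\end{equation}
made of the bare fields. Each is BRST invariant, and is a power series in
the renormalized fields of weight at most $3/2$. Only finitely many terms
of the series enter a given function at a given order.

Let us renormalize a single insertion. Suppose we have found a constant
matrix ${\cal Z}$ such that $\Gamma_{\cal O}$, the generating functional
of the 1PI functions with one insertion of ${\cal ZO}$, is finite through
$r-1$ loops. At $r$ loops there are then no subdivergences, and the pole
part of $\Gamma_{\cal O}$ is a local power series $X$. It has ghost number
zero, and by (\ref{omega}) its weight is at most $3/2$. The fields of
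negative ghost number, $\bar c$ and the $K_\Phi$, all have weight $2$ or
more. So $X$ contains none of them, and consequently it does not contain
$c$ either. The Slavnov--Taylor identity for the insertion reads, up to
signs that play no role,
\begin{equation}
\int\left(\frac{\delta\Gamma}{\delta K_\Phi}\frac{\delta}{\delta\Phi}
+\frac{\delta\Gamma}{\delta\Phi}\frac{\delta}{\delta K_\Phi}
+{\cal F}\frac{\delta}{\delta\bar c}\right)\Gamma_{\cal O}=0 ,
\end{equation}
where $\Gamma$ is the renormalized effective action. Its pole part at $r$
loops is the same equation with the classical action in place of $\Gamma$,
and $X$ in place of $\Gamma_{\cal O}$. The last two terms vanish on $X$,
and we are left with
\begin{equation}
sX=0 .
\end{equation}
Thus $X$ is invariant under infinitesimal gauge transformations. The
variation is linear in the gauge parameter, so $X$ is invariant under the
complex ones too. Applying $g^{-1}$, we obtain
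\begin{equation}
X(z,A,\eta,\psi,\bar\psi)=X(z_v,A',\eta',\psi',\bar\psi') .
\end{equation}
The right-hand side is a polynomial in the primed fields with constant
coefficients, and of weight at most $3/2$. Each primed field has weight at
least $1$, so neither a product nor a derivative can occur. Hence
$X=\zeta\,{\cal O}$ at tree level, with a constant matrix $\zeta$.
Replacing ${\cal Z}$ by ${\cal Z}-\zeta$ removes the divergence. It
preserves the BRST invariance and the weights, and the induction is
complete. Rotational invariance and fermion number make ${\cal Z}$ block
diagonal, except that $\eta'$ may mix with $1$.

For two or more insertions, (\ref{omega}) gives
\begin{equation}
\omega\le4-\frac52\,k<0 .
\end{equation}
So no subgraph containing more than one insertion has an overall
divergence, and the counterterms already found suffice. All the
propagators are massive, so there are no infrared divergences. The
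connected functions are trees of finite 1PI functions. Using (\ref{equiv})
we conclude:

\medskip\noindent
{\bf (II)} {\it Assume (a) and (b). There are constant matrices
$Z_A,Z_\eta,Z_\psi,\tilde Z_\psi$ and a constant vector $\delta\eta$ such
that all the unitary gauge Green functions of
\begin{equation}
Z_AA'_\mu,\qquad Z_\eta\eta'+\delta\eta,\qquad Z_\psi\psi',\qquad
\bar\psi'\tilde Z_\psi \label{ren}
\end{equation}
are finite at $\ep=0$, for all euclidean momenta and to all orders. Apart
from the parameters of (\ref{L}), nothing else needs to be renormalized.}
\medskip

The fields (\ref{ren}) interpolate all the particles. To first order in
the fields of the ordinary unitary gauge,
\begin{equation}
A'_\mu=W_\mu+\p_\mu\theta(h),\qquad
\eta'-\eta_v=h_\eta-\theta(h)\,\eta_v ,
\end{equation}
where $h_\eta$ is the component of $h$ along $V_1$. If $\theta(h)$ and
$h_\eta$ both vanish, then $h\in L\cap S_U$. Such an $h$ is orthogonal to
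$S$ and to $\g_\C v$, and so it is zero. Since
$\dim S_U=n+\dim V_1$, the longitudinal part of $A'$ and the field $\eta'$
together correspond one to one to the physical scalars. The transverse
part of $A'$ gives the vector bosons. The S-matrix is thus contained in
the finite Green functions of (II).

We can now locate the extra divergences of the real fields. Since $U$ is
real and $M$ is hermitian, (a) and (b) also hold with $z$ and $\bar z$
interchanged. So the conjugates of the fields (\ref{ren}) are also finite
as single insertions, in the same covariant gauge. In a Green function
containing both kinds of fields, the only divergences left come from
subgraphs with two or more insertions. These are local, and vanish when
the points are distinct. Thus the real and imaginary parts of $A'$ and
$\eta'$ are linearly renormalizable in coordinate space, and {\it the
extra divergences come only from a field meeting a conjugate field.}

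Let us apply this to the abelian Higgs model, with a fermion of any real
charge $q$:
\begin{equation}
\La=\frac{1}{4e^2}F_{\mu\nu}^2+\left|(\p_\mu+iA_\mu)z\right|^2
+\frac\lambda4\left(|z|^2-\frac{v^2}2\right)^2
+\bar\psi\left(\gamma_\mu(\p_\mu+iqA_\mu)+M\right)\psi .
\end{equation}
Here $v$ is a number, and the masses are $m^2=e^2v^2$ and
$m_H^2=\lambda v^2/2$. In the ordinary unitary gauge we write
$z=v\,\e^\sigma/\sqrt2$, and call the other fields $B_\mu$ and $\psi_U$.
We have $g=\sqrt2\,z/v$, and the primed fields are
\begin{equation}
C_\mu\equiv A_\mu-i\p_\mu\ln z=B_\mu-i\p_\mu\sigma,\qquad
\psi'=\e^{-q\sigma}\psi_U,\qquad\bar\psi'=\e^{q\sigma}\bar\psi_U .
\end{equation}
With $\Sigma=\bar zz$, the scalar kinetic term is
$\Sigma\,(C^2-i\p\cdot C)$ up to a total derivative. The integral over
$\Sigma$ is gaussian, and leaves
\begin{equation}
\La_S=\frac1{4e^2}F_{\mu\nu}^2+\frac{v^2}2C_\mu^2
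+\frac1\lambda\left(\p\cdot C+iC^2\right)^2
+\bar\psi'\left(\gamma_\mu(\p_\mu+iqC_\mu)+M\right)\psi' . \label{GN}
\end{equation}
This is the massive QED in the covariant gauge with $\xi=m_H^2/m^2$, plus
a cubic and a quartic vertex. The pole at $k^2=-\xi m^2$, unphysical in
the massive QED, is here the Higgs boson. Its residue has the sign needed
to cancel $k_\mu k_\nu/m^2$ because $\sigma$ enters $C_\mu$ with a factor
of $i$.

In our normalization the Ward identity says that $A_\mu$ is not
renormalized. The curl of $C_\mu$ is $F_{\mu\nu}$, which is therefore
finite by itself. Since $Z_AF_{\mu\nu}$ is also finite, and $Z_A-1$
consists of poles, we obtain $Z_A=1$. It follows that
$\p_\mu\ln z=i(C_\mu-A_\mu)$ is a finite insertion. Then $\ln z$ is finite
up to an additive constant, and so is its real part. Since $B_\mu$ is the
real part of $C_\mu$, we arrive at the counterpart of the theorem of
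\cite{S1}:

\medskip\noindent
{\bf (III)} {\it Under (a) and (b), the Green functions of the fields
(\ref{ren}) and their conjugates are finite at distinct points. In the
ordinary unitary gauge of the abelian Higgs model, the Green functions of
$B_\mu$, $\sigma$, $\e^{\pm q\sigma}\psi_U$, and
$\e^{\pm q\sigma}\bar\psi_U$ are finite at distinct points, to all orders,
after a constant shift of $\sigma$ and a rescaling of the fermion fields.}
\medskip

The canonically normalized vector field $B_\mu/e_0$, where $e_0$ is the
bare charge, thus needs only its usual factor $Z_3^{1/2}$. This corrects
the conclusion of \cite{S2} that renormalizable fields must be polynomials
in the original variables. The divergences of the vector field noted in
\cite{S2,BDO} are contact terms. For non-integer $q$ no gauge invariant
polynomial creates the fermion at all.

The one-loop results of \cite{S2}, obtained directly in the ordinary
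unitary gauge of the model without fermions, provide an independent check.
Put $P=2/((4\pi)^2\ep)$ and $\Delta=1/(k^2+m_H^2)$. Write
$\sqrt2\,z=v_0+h$, where $v_0=v(1+\frac32e^2P+\cdots)$ makes $\vev h=0$.
In our normalization Eqs.~(13) and (16)--(18) of that paper give the pole
parts
\begin{equation}
\vev{B_\mu B_\nu}_{\rm div}=P\,\frac{k_\mu k_\nu}{v^4},\qquad
\frac{v^2}{v_0^2}\vev{hh}\Big|_{\rm div}
=P\left(-\frac\lambda2\Delta+\frac1{2v^2}\right).
\end{equation}
Up to a constant, $\sigma=h/v_0-h^2/(2v_0^2)+h^3/(3v_0^3)-\cdots$. The
bubble integral has the pole $P$, the tadpole integral has the pole
$-m_H^2P$, and the cubic coupling is $\frac32\lambda v$. Hence the further
one-loop poles of the connected function $v^2\vev{\sigma\sigma}$ are
\begin{equation}
-\frac1v\vev{h\,h^2}\to\frac32\lambda P\Delta,\qquad
\frac2{3v^2}\vev{h\,h^3}\to-\lambda P\Delta,\qquad
\frac1{4v^2}\vev{h^2h^2}\to\frac P{2v^2}.
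\end{equation}
The terms proportional to $\Delta$ cancel, as (III) requires, and
$\vev{\sigma\sigma}_{\rm div}=P/v^4$ is a contact term. It cancels in turn
against that of the vector field:
\begin{equation}
\vev{C_\mu C_\nu}_{\rm div}=\vev{B_\mu B_\nu}_{\rm div}
-k_\mu k_\nu\vev{\sigma\sigma}_{\rm div}=0 ,
\end{equation}
as (II) requires.

We finally turn to the theories outside the class (I). For many of them no
local choice of gauge invariant fields can give the vector bosons a
canonical propagator. Indeed, the tree-level propagator of any $n$ such
vector fields is a polynomial plus
\begin{equation}
\sum_{j=1}^n\alpha^a_j\alpha^b_j\,
\frac{\delta_{\mu\nu}+k_\mu k_\nu/m_j^2}{k^2+m_j^2}
+\sum_{\rm scalars}\beta^a_s\beta^b_s\,\frac{k_\mu k_\nu}{k^2+m_s^2},
\end{equation}
where $\alpha$ is invertible if they interpolate all the vector bosons.
The term $k_\mu k_\nu/k^2$ at large $k$ is absent only if
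$\beta\beta^T=-\alpha\,m^{-2}\alpha^T$, and this needs at least $n$
physical scalars. The massive QED and the $SU(2)$ model with one doublet
have too few.

A coordinate space theorem nevertheless holds for any $G$. Assume that
only the identity of $G$ fixes $v$, and that the fermions carry a
representation of $G$. A neighborhood of the orbit $Gv$ is then the
product of $G$ and a ball in the real slice. So the functions $g(\phi)$
and $h(\phi)$ of the ordinary unitary gauge extend smoothly to this
neighborhood, with $g(u\phi)=u\,g(\phi)$ and $h(u\phi)=h(\phi)$ for
$u\in G$. Take $h$, and the matrices of $g^{-1}$ in the scalar and fermion
representations, and multiply them by an invariant cutoff equal to $1$
near the orbit. Approximate them by polynomials, uniformly with their
first derivatives on a ball containing the orbit, and average over $G$.
This gives polynomials $p(\phi)$, $R_V(\phi)$, $R_\psi(\phi)$ with exactly
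the same transformation laws. With the $\ell^a$ of the ordinary gauge, the
fields
\begin{equation}
p(\phi)-p(v),\qquad\ell^a\cdot R_V(\phi)D_\mu\phi,\qquad
R_\psi(\phi)\psi,\qquad\bar\psi R_\psi(\phi)^\dagger \label{poly}
\end{equation}
are gauge invariant polynomials. Their linear terms are as close as we
like to $h$, $W^a_\mu$, $\psi_U$, $\bar\psi_U$. So we can solve the first
for $h$, and then the others for the remaining fields, as local power
series.

In the covariant gauge a gauge invariant polynomial is renormalized by
adding gauge invariant polynomials of no higher dimension,\footnote{As
usual in dimensional regularization, these include evanescent operators.}
BRST variations, and terms vanishing by the equations of motion \cite{JL}.
The last two kinds do not contribute to the Green functions of such
operators at distinct points. By (\ref{equiv}) we obtain:

\medskip\noindent
{\bf (IV)} {\it If a compact gauge group is broken to the identity, the
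fields of the ordinary unitary gauge are related by an invertible local
change of variables to the fields (\ref{poly}). After mixing with gauge
invariant polynomials of no higher dimension, these have finite Green
functions at distinct points, to all orders.}
\medskip

The expectation of \cite{S1} is therefore correct for every such theory,
and for the theories in (I) the restriction to distinct points can be
dropped. There the absence of unphysical particles and renormalizability
hold in the same gauge, and what is given up is the hermiticity of the
interpolating fields. Our results are perturbative, and we have assumed
complete symmetry breaking and the absence of $\gamma_5$. They do not
cover the standard model, which has chiral fermions and an unbroken gauge
group, and fewer physical scalars than massive vector bosons.

\end{document}
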